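\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{nota}[lemma]{Notation}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\HZ}{\mathrm{H}\mathbb{Z}}
\newcommand{\Lmot}{\mathrm{L}_{\mathrm{mot}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tfib}{tfib}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}

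\title{Symmetric Powers and the Motivic Homotopy Type of Spaces of Smooth Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a smooth projective variety over a field of characteristic zero. We describe the stable motivic homotopy type of the space of smooth divisors in a very ample linear system on $Y$, integrally and in a range of weights, in terms of the symmetric powers of $Y$. This lifts the Vakil--Wood formula from the Grothendieck ring of varieties to $\SH(k)$. In this range, every cohomology class on the space of smooth divisors comes from the motivic space of nowhere vanishing sections of the jet bundle. As applications, we obtain motivic homological stability at every prime, show that the motive is mixed Tate in this range when $Y$ is cellular, and prove congruences for quadratic forms attached to smooth divisors.
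\end{abstract}

\tableofcontents
\phantomsection
\addcontentsline{toc}{section}{Introduction}

\section*{Introduction}

The symmetric powers of a variety $Y$ over a field $k$ are collected in the series $\zeta_Y(t)=\sum_j[\Sym^jY]t^j$. For a curve, Br\"oring and Viergever \cite{BV} determined the image of this series in $\GW(k)[[t]]$ under the quadratic Euler characteristic, and matched it with the power structure of Pajwani and P\'al \cite{PP}. This Euler characteristic is a trace in the stable motivic homotopy category $\SH(k)$. It is therefore natural to ask which identities involving $\zeta_Y$ come from statements about objects of $\SH(k)$. We show that this is the case for the theorem of Vakil and Wood \cite{VW} that the motivic probability of a divisor on $Y$ being smooth is $\zeta_Y(\LL^{-\dim Y-1})^{-1}$.

Let $k$ have characteristic zero, and let $Y$ be a connected smooth projective $k$-variety of dimension $n\geq1$. Let $L$ be a line bundle on $Y$ and let $J=J^1L$ be its bundle of first order jets, which has rank $n+1$. A section of $L$ defines a smooth divisor exactly when its jet vanishes nowhere. This gives maps
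\[
U\longrightarrow U'\longrightarrow\Gamma .
\]
Here $U=U(L)\subset H^0(Y,L)$ is the variety of sections defining smooth divisors, and $U'\subset H^0(Y,J)$ is the variety of all nowhere vanishing sections of $J$. The motivic space of sections $\Gamma$ is the direct image along $Y\to\Spec k$ of the motivic localisation of $J\setminus0$.

A spectrum has \emph{weight at least $w$} if it lies in the localising subcategory of $\SH(k)$ generated by the objects $\Sigma^{2w,w}\Sigma^\infty X_+$ with $X$ smooth. An \emph{$m$-equivalence} is a map whose cofibre has weight at least $m+1$. We write $C(B,E)$ and $C_c(B,E)$ for the direct images of $E\in\SH(B)$ in $\SH(k)$, without and with compact support. We write $\Conf^jY\subset\Sym^jY$ for the locus of reduced cycles, and $J^{[j]}$ for the vector bundle on it with fibre $\bigoplus_iJ_{y_i}$ at $\sum_i y_i$.

We can now state our main result.

\begin{theorem}\label{main}
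Let $m\geq1$, and assume that the first order jets of sections of $L$ can be prescribed arbitrarily at any $m+1$ distinct geometric points of $Y$.
\begin{enumerate}
\item There are a tower $P_m\to\dots\to P_0=1_k$ in $\SH(k)$ and an $m$-equivalence $\Sigma^\infty U_+\to P_m$. The fibre of $P_j\to P_{j-1}$ is
\[
D_j=C_c\bigl(\Conf^jY,\ \sigma_j\wedge\Th(J^{[j]})\bigr),
\]
where $\sigma_j$ is the object defined in \eqref{sigma} below, which does not depend on $L$.
\item The jet map $\Sigma^\infty U_+\to\Sigma^\infty U'_+$ is an $m$-equivalence.
\item The $m$-equivalence in (1) factors through $\Sigma^\infty U_+\to\Sigma^\infty\Gamma_+$.
\end{enumerate}
\end{theorem}

The hypothesis holds for the $d$-th power of a very ample line bundle if $d\geq2m+1$. Theorem \ref{general} gives a version for other conditions on jets, including smoothness of complete intersections.

\begin{rem}\label{rem:VW}
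The motive of $D_j$ is the twist by $((n+1)j)[2(n+1)j]$ of the motive of a spectrum $\Lambda_j(Y)$ built from the products $\Sym^{a_1}Y\times\dots\times\Sym^{a_s}Y$ with $\sum a_i=j$. In the Grothendieck ring of compact motivic spectra, we have
\[
1+\sum_{j\geq1}[\Lambda_j(Y)]\,t^j=\zeta_Y(t)^{-1};
\]
see Remark \ref{rem:Lambda}. In this sense, (1) lifts the Vakil--Wood formula. For a geometrically connected curve of genus $g$, the result of \cite{BV} identifies the quadratic Euler characteristic of $\Lambda_j$ with the coefficient of $t^j$ in $\bigl((1-t)(1-\langle-1\rangle t)\bigr)^{1-g}$.
\end{rem}

\begin{rem}
An $m$-equivalence induces isomorphisms on the motivic cohomology groups $H^{p,q}$ with $q\leq m$, for any coefficients. It does the same on unramified cohomology in degrees at most $m$, and on the cohomology of the quotient $\mathbf W/\mathbf I^{m+1}$ of the Witt sheaf. By (3), all such classes on $U$ extend to $\Gamma$. We do not prove that the extension is unique: we leave open whether $\Sigma^\infty U_+\to\Sigma^\infty\Gamma_+$ is itself an $m$-equivalence.
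\end{rem}

Our first application is a stability theorem. For a prime $\ell$, the \emph{$\ell$-local $m$-type} of $U$ is the class of $(\Sigma^\infty U_+)_{(\ell)}$ up to zigzags of $m$-equivalences. Let $R_\ell\subset K_0(Y)$ be the subgroup generated by the elements $[A^{\otimes e}]-[A]$, where $A$ is a line bundle and $e\geq1$ is prime to $\ell$.

\begin{theorem}\label{stability}
For line bundles $L$ satisfying the hypothesis of Theorem \ref{main}, the $\ell$-local $m$-type of $U(L)$ depends only on the class of $J^1L$ in $K_0(Y)/R_\ell$. In particular:
\begin{enumerate}
\item For $d\geq2m+1$, the $\ell$-local $m$-type of the space of non-singular forms of degree $d$ on $\PP^n$ depends only on $n$ and the $\ell$-adic valuation of $d-1$.
\item If $[\Omega_Y]\in K_0(Y)$ is an integral combination of line bundles and $L$ is very ample, then the $\ell$-local $m$-type of $U(L^{\otimes d})$ is periodic in $d\geq2m+1$, with a period depending only on $n$ and $\ell$.
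\end{enumerate}
\end{theorem}

Part (2) covers curves, abelian varieties, split toric varieties and complete intersections. We also show that the motive of $P_m$ is mixed Tate when $Y$ is cellular (Theorem \ref{tate}). Finally, for any $Y$ of dimension at least two, a single class in Milnor--Witt cohomology controls every quadratic form on $U$ modulo $I^{m+1}$ (Corollary \ref{witt}).

The proof uses a form of inclusion--exclusion over the singular points of a divisor. The usual alternating \v{C}ech complex is not available with integral motivic coefficients, because the singular points need not be rational and $\SH$ does not satisfy \'etale descent. We use chains of effective zero-cycles instead. The resulting posets are contractible equivariantly for the Galois action, which is enough in $\SH$. We write the resolution in a way that also makes sense on a non-proper variety, and show that it does not change on passing to an affine bundle over $Y$. This gives Theorem \ref{main}(3) and Theorem \ref{stability}.

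Resolutions of discriminants go back to Vassiliev \cite{Vas}. Over $\mathbb C$, Tommasi \cite{Tom} found the stable rational cohomology of $U$ for $Y=\PP^n$. Aumonier \cite{Aum}, building on a method of Mostovoy \cite{Mos}, compared the integral singular homology of $U$ with that of the space of continuous sections. He also showed that integral homological stability fails for plane curves, so some dependence on $d$ is to be expected in Theorem \ref{stability}. Bilu and Howe \cite{BiH} extended the Vakil--Wood formula to general conditions on jets.

The closest work to ours is that of Das and Howe \cite{DH}, who lifted the Vakil--Wood formula to singular and \'etale cohomology. The idea of using the poset of effective zero-cycles is taken from their paper. The form of our tower is modelled on Arone's description \cite{Aro} of the Goodwillie tower of a mapping space. The use of power maps of line bundles in Theorem \ref{stability} follows Adams \cite{Ada}.

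\subsection*{Notation and Conventions}

The field $k$ has characteristic zero. Schemes are separated and of finite type over $k$, apart from residue fields and base changes to them. We regard $\SH(B)$ as a stable $\infty$-category with unit $1_B$. For $p\colon B\to\Spec k$ we have $C(B,E)=p_*E$ and $C_c(B,E)=p_!E$, and we omit $E$ when it is $1_B$. The motive of a spectrum $E$ is $\HZ\wedge E$. We put $[m]=\{1,\dots,m\}$, and write $\tfib$ for the total fibre of a cube. Closed subsets carry the reduced scheme structure.

\section{Weights and Galois Posets}

We use the six functor formalism for $\SH$ \cite{Ayo,CD}, in particular localisation, proper base change, homotopy invariance and the equivalence $f_\#\simeq f_!(\Th(T_f)\wedge-)$ for smooth $f$. We also need the following facts.
\begin{itemize}
\item An object of $\SH(B)$ vanishes if its pullbacks to all residue fields of $B$ vanish \cite[Proposition B.3]{BH}. We call these pullbacks its stalks.
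\item In characteristic zero, the functors $p_*$ preserve colimits and compact objects, and $\SH(k)$ is generated by dualisable objects \cite{Ayo,CD}. Consequently $E\wedge C(B,F)\simeq C(B,p^*E\wedge F)$ for all $E\in\SH(k)$.
\item The fibre of the unit $1_k\to\HZ$ has weight at least $1$ \cite{Voe}.
\end{itemize}

\begin{lemma}\label{weights}
\begin{enumerate}
\item If $\dim W\leq N-w$, then $\Sigma^{2N,N}C_c(W)$ has weight at least $w$.
\item If $E\in\SH(k)$ is compact and $\HZ_{(\ell)}\wedge E=0$, then $E_{(\ell)}$ has weight at least $w$ for every $w$.
\item A finite morphism $f\colon W'\to W$ that is bijective on geometric points induces an equivalence $C_c(W)\simeq C_c(W')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), stratification and localisation reduce us to a smooth $W$ of pure dimension $a\leq N-w$ with trivial tangent bundle. Then $C_c(W)\simeq\Sigma^{-2a,-a}\Sigma^\infty W_+$.

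For (2), let $F$ be the fibre of $1_k\to\HZ$. The hypothesis gives $E_{(\ell)}\simeq F^{\wedge i}\wedge E_{(\ell)}$ for all $i$. A compact object has weight at least $w_0$ for some integer $w_0$, so $E_{(\ell)}$ has weight at least $w_0+i$.

For (3), the reduced fibres of $f$ are single points with trivial residue field extension. Hence $1_W\to f_*1_{W'}$ is an equivalence on stalks.
\end{proof}

The next lemma takes the place of \'etale descent. Let $K'/K$ be a finite Galois extension with group $G$. Let $\mathcal P$ be a finite poset with an action of $G$ and a $G$-invariant, strictly increasing function $\deg\colon\mathcal P\to[m]$. For $T\subset[m]$, let $\mathcal P_T$ be the $G$-set of chains in $\mathcal P$ whose set of degrees is $T$. We view it as a finite \'etale $K$-scheme with structure map $\pi_T$. Thus $\mathcal P_\emptyset=\Spec K$, and there are forgetful maps $\mathcal P_T\to\mathcal P_{T'}$ for $T'\subset T$.

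\begin{lemma}\label{poset}
If the fixed poset $\mathcal P^H$ has contractible nerve for every subgroup $H\subset G$, then $\tfib_{T\subset[m]}(\pi_{T*}1)=0$ in $\SH(K)$.
\end{lemma}

\begin{proof}
The functor $G/H\mapsto\Sigma^\infty\Spec(K'^H)_+$ extends to a colimit preserving functor from presheaves of spaces on the orbit category of $G$ to $\SH(K)$. A finite $G$-set $X$ defines the presheaf $G/H\mapsto X^H$. This is a coproduct of representables, so it is sent to the suspension spectrum of the corresponding \'etale scheme.

A chain is fixed by $H$ if and only if all its members are. The homotopy colimit of the sets $\mathcal P_T^H$ over non-empty $T$ is therefore the barycentric subdivision of the nerve of $\mathcal P^H$, which is contractible. It follows that
\[
\colim_{T\neq\emptyset}\Sigma^\infty(\mathcal P_T)_+\longrightarrow1_K
\]
is an equivalence. Now apply the internal Hom into $1_K$.
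\end{proof}

\section{Proof of Theorem \ref{main}}

We first construct the tower for an arbitrary quasi-projective variety $Y$.

\begin{nota}
For $T=\{t_1<\dots<t_s\}\subset[m]$, put
\[
Y_T=\Sym^{t_1}Y\times\Sym^{t_2-t_1}Y\times\dots\times\Sym^{t_s-t_{s-1}}Y,
\qquad Y_\emptyset=\Spec k.
\]
Taking partial sums identifies its geometric points with the chains $z=(z_1<\dots<z_s)$ of effective zero-cycles with $\deg z_i=t_i$. We write $|z|$ for the support of $z_s$, which is empty if $T=\emptyset$. For $T'\subset T$, forgetting members of the chain is a morphism $Y_T\to Y_{T'}$.
\end{nota}

\begin{defn}\label{tower}
A \emph{family} on $Y$ is a smooth $k$-scheme $S$ together with a closed subset $Z\subset S\times Y$. A morphism of families $(S,Z)\to(S',Z')$ is a morphism $S\to S'$ under which $Z$ is the preimage of $Z'$ as a set. Put
\[
Z_T=\{(s,z)\in S\times Y_T: |z|\subset Z_s\}.
\]
This is closed, being the image of a fibre power of $Z$ over $S$ under the finite map $S\times Y^{t_s}\to S\times Y_T$. Define
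\[
\Theta_T(S)=\Sigma^\infty\frac{S\times Y_T}{(S\times Y_T)\setminus Z_T}\in\SH(Y_T).
\]
For $T'\subset T$, the set $Z_T$ lies in the preimage of $Z_{T'}$. This gives a map from the pullback of $\Theta_{T'}(S)$ to $\Theta_T(S)$. These maps come from a strictly commutative diagram of pairs of schemes, so we obtain a cube and can set
\[
P_m(S)=\tfib_{T\subset[m]}C\bigl(Y_T,\Theta_T(S)\bigr).
\]
\end{defn}

The construction is covariant for morphisms of families and contravariant in $Y$. We have $P_0(S)=\Sigma^\infty S_+$. If $Z$ is empty, then $P_m(S)=\Sigma^\infty S_+$ for all $m$.

The following is the inclusion--exclusion principle. Let $Z^{(m+1)}$ be the variety of tuples $(s,y_0,\dots,y_m)$ in which the $y_i$ are distinct points of $Z_s$.

\begin{prop}\label{inclusion}
Let $Y$ be projective, let $S=\A^N$, and let $U\subset S$ be the complement of the image of $Z$. If $\dim Z^{(m+1)}\leq N-w$, then the cofibre of
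\[
\Sigma^\infty U_+=P_m(U)\longrightarrow P_m(S)
\]
has weight at least $w$.
\end{prop}

\begin{proof}
Let $i\colon Z_T\to S\times Y_T$ be the inclusion and $\mathrm{pr}$ the projection to $Y_T$. Localisation gives $\Theta_T(S)\simeq\mathrm{pr}_\#i_*1$. Both $Y_T$ and the projection $\pi_T\colon Z_T\to S$ are proper. Writing $p$ for the structure map of $S$, smooth and proper base change therefore give
\[
C(Y_T,\Theta_T(S))\simeq p_\#\pi_{T*}1.
\]
This is natural in $T$ and compatible with passing to open subschemes of $S$. Put
\[
\mathcal K=\tfib_{T\subset[m]}(\pi_{T*}1)\in\SH(S),\qquad\Delta=S\setminus U.
\]
Then $P_m(S)\simeq p_\#\mathcal K$, and by localisation the cofibre in question is $\Sigma^{2N,N}C_c(\Delta,\mathcal K|_\Delta)$.

Let $\Delta'\subset\Delta$ be the image of $Z^{(m+1)}$. It is constructible, so we can stratify $\Delta$ in such a way that each stratum $B$ is either disjoint from $\Delta'$ or contained in it. It suffices to bound the weight of $\Sigma^{2N,N}C_c(B,\mathcal K|_B)$ in both cases.

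Suppose that $B$ is disjoint from $\Delta'$, and let $s\in B$. The geometric points of $Z_s$ form a non-empty Galois set $\Sigma$ with at most $m$ elements. Let $\mathcal P$ be the poset of non-zero effective cycles on $\Sigma$ of degree at most $m$. The reduced fibre of $\pi_T$ at $s$ is the \'etale scheme $\mathcal P_T$. For $x\in\mathcal P$, we have
\[
x\ \geq\ x_{\mathrm{red}}\ \leq\ \sum_{y\in\Sigma}y
\]
in $\mathcal P$. All three terms are order preserving and Galois equivariant functions of $x$, and the last is constant. Hence every fixed poset $\mathcal P^H$ is contractible. By proper base change and Lemma \ref{poset}, the stalk of $\mathcal K$ at $s$ vanishes. Thus $\mathcal K|_B=0$.

Suppose that $B\subset\Delta'$. For a geometric point $(s,z)$ of $\pi_T^{-1}(B)$, the set $|z|$ has at most $m$ elements, so it is contained in a set of $m+1$ distinct points $y_0,\dots,y_m$ of $Z_s$. The members of $z$ are combinations of the $y_i$ with coefficients between $0$ and $m$. So $\pi_T^{-1}(B)$ is covered by the images of finitely many morphisms $Z^{(m+1)}\to Z_T$, and has dimension at most $N-w$. Since $C_c(B,\mathcal K|_B)$ is the total fibre of the spectra $C_c(\pi_T^{-1}(B))$, Lemma \ref{weights}(1) finishes the proof.
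\end{proof}

We next identify the layers. For $T\subset[j-1]$, let $a_T\colon Y_{T\cup\{j\}}\to\Sym^jY$ be the finite morphism that remembers the last member of a chain. Define
\begin{equation}\label{sigma}
\sigma_j=\Sigma^{-1}\tfib_{T\subset[j-1]}(a_{T*}1)\in\SH(\Sym^jY).
\end{equation}

\begin{prop}\label{layers}
The object $\sigma_j$ vanishes on the complement of $\Conf^jY$. If $Y$ is projective, then the fibre of $P_j(S)\to P_{j-1}(S)$ is $C_c(\Conf^jY,\sigma_j\wedge\Theta_{\{j\}}(S))$.
\end{prop}

\begin{proof}
Let $z$ be a point of $\Sym^jY$ whose geometric cycle is not reduced, and let $\mathcal P$ be the poset of geometric cycles $x$ with $0<x<z$. The reduced fibre of $a_T$ at $z$ is $\mathcal P_T$. Since $z_{\mathrm{red}}\in\mathcal P$, the inequalities $x\geq x_{\mathrm{red}}\leq z_{\mathrm{red}}$ contract all fixed posets of $\mathcal P$. Lemma \ref{poset} gives the first claim.

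Split the cube defining $P_j(S)$ into the faces on which $j$ is absent and present. The first has total fibre $P_{j-1}(S)$. On the second we have $\Theta_{T\cup\{j\}}(S)=a_T^*\Theta_{\{j\}}(S)$. By the projection formula, the fibre of $P_j(S)\to P_{j-1}(S)$ is $C(\Sym^jY,\sigma_j\wedge\Theta_{\{j\}}(S))$. The second claim now follows from the first and localisation.
\end{proof}

\begin{rem}\label{rem:Lambda}
For a reduced cycle $z$, the nerve of the poset in this proof is the boundary of the simplex with vertex set $z$. So the stalk of $\sigma_j$ is dual to the sphere of the permutation representation of the Galois set $z$. For projective $Y$, put
\[
\Lambda_j(Y)=C_c(\Conf^jY,\sigma_j)\simeq\Sigma^{-1}\tfib_{T\subset[j-1]}C(Y_{T\cup\{j\}}).
\]
Its class is $\sum(-1)^s\prod_i[C(\Sym^{a_i}Y)]$, summed over all ordered decompositions $j=a_1+\dots+a_s$ into positive integers. This is the coefficient of $t^j$ in the image of $\sum_s(1-\zeta_Y(t))^s=\zeta_Y(t)^{-1}$ under $[X]\mapsto[C_c(X)]$.
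\end{rem}

We now turn to linear systems. Let $J$ be any vector bundle of rank $r$ on a quasi-projective variety $Y$, and let $\mathfrak T$ be a closed subset of its total space. A finite dimensional subspace $V\subset H^0(Y,J)$, viewed as an affine space, is a family with
\[
Z=\{(v,y):v(y)\in\mathfrak T\}.
\]
We say that $V$ \emph{interpolates at $j$ points} if evaluation at any set of at most $j$ distinct geometric points is surjective after extension of scalars.

Let $z$ be a point of $Y_T$ with residue field $K$. Its support $|z|\subset Y_K$ is a finite \'etale $K$-scheme. Let $J_z$ be the affine space $H^0(|z|,J)$ over $K$, and let $\mathfrak T_z\subset J_z$ be the closed subset of sections all of whose values lie in $\mathfrak T$.

\begin{lemma}\label{stalk}
Let $V$ interpolate at $m$ points and let $T\subset[m]$. Evaluation identifies the stalk of $\Theta_T(V)$ at $z$ with $\Sigma^\infty J_z/(J_z\setminus\mathfrak T_z)$. In particular, for every finite dimensional $V'\supset V$, the maps $\Theta_T(V)\to\Theta_T(V')$ and $P_m(V)\to P_m(V')$ are equivalences.
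\end{lemma}

\begin{proof}
The evaluation $V_K\to J_z$ is a surjective linear map, hence a trivial vector bundle. The fibre of $Z_T$ at $z$ is the preimage of $\mathfrak T_z$. Homotopy invariance gives the first claim, and the second is checked on stalks.
\end{proof}

From now on, $Y$ is connected, smooth and projective. By Jouanolou's trick there is an affine scheme $\tilde Y\to Y$ that is a torsor under a vector bundle. We pull $J$ and $\mathfrak T$ back to $\tilde Y$, and write $\tilde\Theta_T$ and $\tilde P_m$ for the constructions of Definition \ref{tower} on $\tilde Y$.

Every sufficiently large finite dimensional subspace of $H^0(\tilde Y,J)$ interpolates at $m$ points. Indeed, it suffices that it contain the products of a set of generators of $J$ with all polynomials of degree less than $m$ in a set of generators of $\mathcal O(\tilde Y)$.

\begin{prop}\label{jouanolou}
Let $V\subset H^0(Y,J)$ interpolate at $m$ points of $Y$. Let $W\subset H^0(\tilde Y,J)$ contain $V$ and interpolate at $m$ points of $\tilde Y$. Then the composite $P_m(V)\to\tilde P_m(V)\to\tilde P_m(W)$ is an equivalence.
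\end{prop}

\begin{proof}
Fix $T\subset[m]$ and let $q\colon\tilde Y_T\to Y_T$ be the projection. We show that
\[
\alpha\colon\Theta_T(V)\longrightarrow q_*\tilde\Theta_T(W)
\]
is an equivalence. This is Zariski local on $Y_T$. Every finite set of closed points of $Y$ lies in an affine open $Y'$ over which $\tilde Y$ is isomorphic to $Y'\times\A^s$, and the corresponding opens $Y'_T$ cover $Y_T$. So we may replace $Y$ by $Y'$ and $\tilde Y$ by $Y'\times\A^s$. By Lemma \ref{stalk}, we may then enlarge $V$ and $W$ inside the sections over these schemes. We can thus assume that $W=V\otimes k[x_1,\dots,x_s]_{\leq D}$ for some $D$.

Restriction to the zero section of $\tilde Y$, together with the map $W\to V$ given by $x=0$, defines $\beta\colon q_*\tilde\Theta_T(W)\to\Theta_T(V)$ with $\beta\alpha\simeq\mathrm{id}$.

For the other composite, let $h_t$ be multiplication by $t$ on $\A^s$. It induces a morphism $h\colon\A^1\times\tilde Y_T\to\tilde Y_T$ over $Y_T$. Let $\mathrm{pr}$ be the projection between the same schemes. Since $\mathfrak T$ is pulled back from $Y$, a section $w$ takes values in $\mathfrak T$ on $|h_t(z)|$ if and only if $w\circ h_t$ does so on $|z|$. Hence $(w,t,z)\mapsto(w\circ h_t,t,z)$ defines a map $h^*\tilde\Theta_T(W)\to\mathrm{pr}^*\tilde\Theta_T(W)$. Using $qh=q\,\mathrm{pr}$, we obtain
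\[
q_*\tilde\Theta_T(W)\longrightarrow(qh)_*h^*\tilde\Theta_T(W)\longrightarrow q_*\mathrm{pr}_*\mathrm{pr}^*\tilde\Theta_T(W).
\]
Followed by restriction to $t=1$, this is the identity. Followed by restriction to $t=0$, it is $\alpha\beta$. The two restrictions agree by homotopy invariance, so $\alpha\beta\simeq\mathrm{id}$.
\end{proof}

Let $\tilde\Gamma$ be the presheaf on smooth $k$-schemes that sends $S$ to the set of sections of $J$ over $S\times\tilde Y$ which avoid $\mathfrak T$. For $V\subset H^0(Y,J)$, let $U_V\subset V$ be the open subscheme of sections which avoid $\mathfrak T$. Pulling back sections gives a map $U_V\to\tilde\Gamma$.

\begin{theorem}\label{general}
Assume that $\dim\mathfrak T\leq r-c$ with $c\geq1$, and that $V\subset H^0(Y,J)$ interpolates at $m+1$ points. Put $m'=c(m+1)-1$.
\begin{enumerate}
\item The map $\Sigma^\infty(U_V)_+\to P_m(V)$ is an $m'$-equivalence.
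\item For $V\subset V'\subset H^0(Y,J)$, the map $\Sigma^\infty(U_V)_+\to\Sigma^\infty(U_{V'})_+$ is an $m'$-equivalence.
\item The map in (1) factors through $\Sigma^\infty(U_V)_+\to\Sigma^\infty\tilde\Gamma_+$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N=\dim V$. Over the variety of $m+1$ distinct ordered points of $Y$, evaluation is a surjection of vector bundles with kernel of rank $N-r(m+1)$. The variety $Z^{(m+1)}$ is the preimage of $\mathfrak T^{m+1}$, so
\[
\dim Z^{(m+1)}\leq N-r(m+1)+(r-c)(m+1)=N-c(m+1).
\]
Proposition \ref{inclusion} gives (1). Part (2) follows from (1) for $V$ and $V'$, together with Lemma \ref{stalk}.

For (3), let $W$ run over the finite dimensional subspaces of $H^0(\tilde Y,J)$ that contain $V$ and interpolate at $m$ points. Then $\tilde\Gamma$ is the filtered union of the subpresheaves $\tilde\Gamma_W$ of sections lying in $\mathcal O(S)\otimes W$. An element of $\tilde\Gamma_W(S)$ is the same as a morphism of families from $(S,\emptyset)$ to $W$ on $\tilde Y$. It therefore gives a map
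\[
\Sigma^\infty S_+=\tilde P_m(S)\longrightarrow\tilde P_m(W),
\]
functorially in $S$ and $W$. Writing $\tilde\Gamma_W$ as a colimit of representables and then taking the colimit over $W$, we get
\[
\Sigma^\infty\tilde\Gamma_+\longrightarrow\colim_W\tilde P_m(W)\simeq P_m(V),
\]
where the equivalence is Proposition \ref{jouanolou}. The restriction of this map to $U_V$ is the map in (1), because $P_m\to\tilde P_m$ is natural for the morphism of families $U_V\to V$.
\end{proof}

For example, let $E$ be a vector bundle of rank $e\leq n$ and let $J=J^1E$. Let $\mathfrak T$ consist of the jets with value zero and non-surjective derivative. Then $r=e(n+1)$ and $\dim\mathfrak T=n+en-(n-e+1)=r-1$. So the theorem applies to transverse sections of $E$ with $c=1$.

It remains to compare $\tilde\Gamma$ with the motivic space of sections.

\begin{lemma}\label{naive}
If $\mathfrak T$ is the zero section, then $\Lmot\tilde\Gamma\simeq\Gamma$, compatibly with the maps from $U_V$.
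\end{lemma}

\begin{proof}
We use the following result of Asok, Hoyois and Wendt \cite[Theorem 2.2.4]{AHW2}. Let $\mathcal F\to\mathcal G\to\mathcal H$ be a fibre sequence of presheaves of spaces. Suppose that $\mathcal G$ and $\mathcal H$ satisfy Nisnevich excision, and that their presheaves of components are $\A^1$-invariant on affine schemes. Then $(\Sing\mathcal F)(X)\simeq(\Lmot\mathcal F)(X)$ for affine $X$.

Work over $\tilde Y$. Let $\mathcal H$ be the stack of vector bundles of rank $r$, pointed by $J$, and let $\mathcal G$ be the stack of such bundles with a nowhere vanishing section. The fibre is $J\setminus0$. On an affine scheme, the components of $\mathcal H$ and $\mathcal G$ are the isomorphism classes of bundles of ranks $r$ and $r-1$. These are $\A^1$-invariant on smooth affine $k$-schemes by Lindel's theorem \cite{Lin}. For a smooth affine $S$, we conclude that
\[
(\Sing\tilde\Gamma)(S)\simeq\Lmot(J\setminus0)(S\times\tilde Y)\simeq\Lmot(J\setminus0)(S\times Y)=\Gamma(S).
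\]
These maps are natural in all smooth $S$, so $\Sing\tilde\Gamma\to\Gamma$ is a Zariski local equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $J=J^1L$, let $\mathfrak T$ be the zero section, and let $V=H^0(Y,L)$, embedded in $V'=H^0(Y,J)$ by taking jets. Theorem \ref{general} applies with $c=1$, and we put $P_j=P_j(V)$.

Over $\Conf^jY$, for $j\leq m$, the evaluation $V\otimes\mathcal O\to J^{[j]}$ is surjective with kernel $Z_{\{j\}}$. So $\Theta_{\{j\}}(V)$ restricts to $\Th(J^{[j]})$, and Proposition \ref{layers} identifies the layers. Parts (1) and (2) follow. Part (3) follows from Theorem \ref{general}(3) and Lemma \ref{naive}.
\end{proof}

The Thom isomorphism now gives the description of the layers used in Remark \ref{rem:VW}:
\begin{equation}\label{thom}
\HZ\wedge D_j\simeq\Sigma^{2(n+1)j,(n+1)j}\,\HZ\wedge\Lambda_j(Y).
\end{equation}

\section{Stability, Tate Motives and Quadratic Forms}

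In this section $\mathfrak T$ is the zero section. There are no evident morphisms between the spaces $U(L)$ for different $L$. By Proposition \ref{jouanolou}, however, their towers can be compared on $\tilde Y$, where vector bundles split more easily.

\begin{proof}[Proof of Theorem \ref{stability}]
Vector bundles of rank $r$ on $\tilde Y$ are classified by $\A^1$-homotopy classes of maps $Y\to\mathrm{BGL}_r$ \cite{Mor,AHW1}. The fibre of $\mathrm{BGL}_r\to\mathrm{BGL}_{r+1}$ is $\A^{r+1}\setminus0$, which is $\A^1$-$(r-1)$-connected \cite{Mor}. Since $\dim Y=n$, obstruction theory shows that each class of rank $r$ in $K_0(Y)=K_0(\tilde Y)$ is represented by a bundle on $\tilde Y$ if $r\geq n$, and that this bundle is unique up to isomorphism if $r\geq n+1$.

For $\xi\in K_0(Y)$ of rank $n+1$, put $P(\xi)=\tilde P_m(W)$, where $W$ is a space of sections of the corresponding bundle that interpolates at $m$ points. This is a compact spectrum, and it does not depend on $W$ by Lemma \ref{stalk}. Theorem \ref{main} and Proposition \ref{jouanolou} give an $m$-equivalence $\Sigma^\infty U(L)_+\to P([J^1L])$. For the first claim, it thus suffices to construct an $m$-equivalence
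\[
P(\xi)_{(\ell)}\longrightarrow P\bigl(\xi+[A^{\otimes e}]-[A]\bigr)_{(\ell)}
\]
for each line bundle $A$ and each $e\geq1$ prime to $\ell$.

Represent $\xi-[A]$ by a bundle $E$ of rank $n$ on $\tilde Y$, and consider
\[
\phi\colon A\oplus E\longrightarrow A^{\otimes e}\oplus E,\qquad(a,v)\longmapsto(a^{\otimes e},v).
\]
The preimage of the zero section is the zero section as a set. Choose spaces $W$ and $W'$ of sections of the two bundles that interpolate at $m$ points, with $W'$ so large that $\phi$ defines a polynomial map $W\to W'$. This is a morphism of families.

By Lemma \ref{stalk}, the stalk at $z$ of $\tilde\Theta_T(W)\to\tilde\Theta_T(W')$ is a map between Thom spectra of vector spaces of the same dimension. On motives it is multiplication by an integer, which can be computed over an algebraic closure. There the map raises $\#|z|$ coordinates to the $e$-th power and fixes the others, so the integer is $e^{\#|z|}$. Hence $\tilde\Theta_T(W)\to\tilde\Theta_T(W')$ becomes an equivalence after smashing with $\HZ_{(\ell)}$. By the projection formula, so does $\tilde P_m(W)\to\tilde P_m(W')$. Lemma \ref{weights}(2), applied to its cofibre, proves the first claim.

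For (1), the gradient identifies $J^1\mathcal O(d)$ with $\mathcal O(d-1)^{\oplus(n+1)}$. Suppose that $d-1$ and $d'-1$ have the same $\ell$-adic valuation, and let $a$ be their least common multiple. Then $[\mathcal O(d-1)]$ and $[\mathcal O(d'-1)]$ are both congruent to $[\mathcal O(a)]$ modulo $R_\ell$.

For (2), let $\mathfrak a$ be the ideal of elements of rank zero in the subring of $K_0(Y)$ generated by line bundles. We have $\mathfrak a^{n+1}=0$. Fix $e>1$ prime to $\ell$. The Adams operation $\psi^e$ acts on $\mathfrak a^i/\mathfrak a^{i+1}$ as $e^i$. So for $N=\prod_{i=1}^n(e^i-1)$ we get
\[
N\mathfrak a\subset(\psi^e-1)\mathfrak a\subset R_\ell.
\]
Put $M=n!\,N$. Then $N$ divides $\binom Mi$ for $1\leq i\leq n$, and hence
\[
[L]^M-1=\sum_{i=1}^n\binom Mi([L]-1)^i\in N\mathfrak a.
\]
As $[J^1(L^{\otimes d})]=[L]^d(1+[\Omega_Y])$ lies in the subring generated by line bundles, its class modulo $R_\ell$ has period $M$ in $d$.
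\end{proof}

A motive is \emph{mixed Tate} if it lies in the thick subcategory of $\HZ$-modules generated by the $\Sigma^{p,q}\HZ$. We call $Y$ \emph{cellular} if it has a filtration by closed subsets whose successive differences are affine spaces.

\begin{theorem}\label{tate}
In the situation of Theorem \ref{main}, let $Y$ be cellular. Then the motive of $P_m$ is mixed Tate. In particular, if $k$ is algebraically closed, the groups $H^{p,q}(U,\Z/N)$ are finite for all $p$, all $N\geq1$ and all $q\leq m$.
\end{theorem}

\begin{proof}
Call a variety $X$ \emph{Tate} if $\HZ\wedge C_c(X)$ is mixed Tate. This property is stable under products. If two of a variety, a closed subvariety and its complement are Tate, then so is the third. By Lemma \ref{weights}(3), we may identify varieties along finite morphisms that are bijective on geometric points, and we do so below.

By \eqref{thom} and Remark \ref{rem:Lambda}, it suffices to show that all $\Sym^aY$ are Tate. They are stratified by products of symmetric powers of affine spaces. It is therefore enough to show that if all symmetric powers of a quasi-projective variety $X$ are Tate, then so are those of $X\times\A^1$. We use a stratification due to Totaro; see \cite[Lemma 4.4]{Got}.

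For a tuple $b=(b_i)$, let $\Conf^bX\subset\prod_i\Sym^{b_i}X$ be the open set on which the total cycle is reduced. Sorting points by their vectors of multiplicities stratifies its complement by spaces $\Conf^{b'}X$ with $\sum b'_i<\sum b_i$. By induction on $\sum b_i$, all $\Conf^bX$ are Tate.

Now consider the stratum $\Conf^bX\subset\Sym^aX$ of cycles with $b_\nu$ points of multiplicity $\nu$. Since $\Sym^\nu\A^1\cong\A^\nu$, its preimage in $\Sym^a(X\times\A^1)$ is the vector bundle associated with the permutation action of $\prod_\nu S_{b_\nu}$ on $\prod_\nu(\A^\nu)^{b_\nu}$. This preimage is Tate by the Thom isomorphism, and hence so is $\Sym^a(X\times\A^1)$.

For the last assertion, $H^{p,q}(U,\Z/N)=H^{p,q}(P_m,\Z/N)$ for $q\leq m$. The motivic cohomology of an algebraically closed field with finite coefficients is finite in each bidegree, so the same holds for every mixed Tate motive.
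\end{proof}

Finally, let $n\geq2$ and $F,F'\in U(k)$. The space $\A^{n+1}\setminus0$ is $\A^1$-$(n-1)$-connected, and its $n$-th homotopy sheaf is $\mathbf K^{MW}_{n+1}$ \cite{Mor}. The primary obstruction to a homotopy between the jets of $F$ and $F'$, as sections of $\Lmot(J\setminus0)$, is therefore a class
\[
\delta(F,F')\in H^n\bigl(Y,\mathbf K^{MW}_{n+1}(\det J)\bigr).
\]
Let $I\subset W(k)$ be the fundamental ideal of the Witt ring.

\begin{cor}\label{witt}
In the situation of Theorem \ref{main}, let $n\geq2$ and suppose that $\delta(F,F')=0$. Then for every non-degenerate symmetric bilinear form $b$ on a vector bundle over $U$, we have
\[
b_F\equiv b_{F'}\pmod{I^{m+1}}
\]
in $W(k)$. Likewise, $\chi(\mathcal X_F/k)\equiv\chi(\mathcal X_{F'}/k)$ modulo $I^{m+1}$ for every smooth projective morphism $\mathcal X\to U$.
\end{cor}

\begin{proof}
As $Y$ has Nisnevich cohomological dimension at most $n$, there are no higher obstructions. So $F$ and $F'$ define homotopic points of $\Gamma$. By Theorem \ref{main}(3), they induce the same map $1_k\to P_m$.

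Let $M\in\SH(k)$ be the homotopy module with $M_i=\mathbf W/\mathbf I^{m+1+i}$. For smooth $X$, the maps from $\Sigma^s\mathbb G_m^{\wedge(m+1)}\wedge\Sigma^\infty X_+$ to $M$ form the group $H^{-s}(X,M_{-m-1})=0$. So there are no non-zero maps to $M$ from spectra of weight at least $m+1$. Consequently every element of
\[
H^0(U,\mathbf W/\mathbf I^{m+1})=[\Sigma^\infty U_+,M]
\]
factors through $P_m$, and takes the same value at $F$ and $F'$.

The form $b$ defines such an element. So does the categorical Euler characteristic of $\mathcal X$ in $\SH(U)$, by composition with the map $1_k\to M$ given by $1\in W(k)/I^{m+1}$. Its formation commutes with passing to fibres, which gives the second congruence.
\end{proof}

\phantomsection
\addcontentsline{toc}{section}{Bibliography}
{\small
\begin{thebibliography}{99}

\bibitem{Ada} J.~F. Adams. On the groups $J(X)$, I. \emph{Topology} 2 (1963).

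\bibitem{Aro} G.~Arone. A generalization of Snaith-type filtration. \emph{Trans. Amer. Math. Soc.} 351 (1999).

\bibitem{AHW1} A.~Asok, M.~Hoyois and M.~Wendt. Affine representability results in $\A^1$-homotopy theory, I: vector bundles. \emph{Duke Math. J.} 166 (2017).

\bibitem{AHW2} A.~Asok, M.~Hoyois and M.~Wendt. Affine representability results in $\A^1$-homotopy theory, II: principal bundles and homogeneous spaces. \emph{Geom. Topol.} 22 (2018).

\bibitem{Aum} A.~Aumonier. An h-principle for complements of discriminants. arXiv:2112.00326.

\bibitem{Ayo} J.~Ayoub. Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique. \emph{Ast\'erisque} 314--315 (2007).

\bibitem{BH} T.~Bachmann and M.~Hoyois. Norms in motivic homotopy theory. \emph{Ast\'erisque} 425 (2021).

\bibitem{BiH} M.~Bilu and S.~Howe. Motivic Euler products in motivic statistics. \emph{Algebra Number Theory} 15 (2021).

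\bibitem{BV} L.~F. Br\"oring and A.~M. Viergever. Quadratic Euler characteristic of symmetric powers of curves. arXiv preprint, 2024.

\bibitem{CD} D.-C. Cisinski and F.~D\'eglise. \emph{Triangulated Categories of Mixed Motives}. Springer, 2019.

\bibitem{DH} R.~Das and S.~Howe. Cohomological and motivic inclusion-exclusion. arXiv:2204.04165.

\bibitem{Got} L.~G\"ottsche. On the motive of the Hilbert scheme of points on a surface. \emph{Math. Res. Lett.} 8 (2001).

\bibitem{Lin} H.~Lindel. On the Bass--Quillen conjecture concerning projective modules over polynomial rings. \emph{Invent. Math.} 65 (1981).

\bibitem{Mor} F.~Morel. \emph{$\A^1$-Algebraic Topology over a Field}. Lecture Notes in Mathematics 2052, Springer, 2012.

\bibitem{Mos} J.~Mostovoy. Spaces of rational maps and the Stone--Weierstrass theorem. \emph{Topology} 45 (2006).

\bibitem{PP} J.~Pajwani and A.~P\'al. Power structures on the Grothendieck--Witt ring and the motivic Euler characteristic. arXiv:2309.03366.

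\bibitem{Tom} O.~Tommasi. Stable cohomology of spaces of non-singular hypersurfaces. \emph{Adv. Math.} 265 (2014).

\bibitem{VW} R.~Vakil and M.~M. Wood. Discriminants in the Grothendieck ring. \emph{Duke Math. J.} 164 (2015).

\bibitem{Vas} V.~A. Vassiliev. \emph{Complements of Discriminants of Smooth Maps: Topology and Applications}. Translations of Mathematical Monographs 98, AMS, 1992.

\bibitem{Voe} V.~Voevodsky. On the zero slice of the sphere spectrum. \emph{Proc. Steklov Inst. Math.} 246 (2004).

\end{thebibliography}}

\end{document}
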